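# Global Strichartz estimates for a Maxwell system with discontinuous permittivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Strichartz estimates for the isotropic Maxwell system on $\mathbb R^3$ without assuming continuity of the permittivity. Smoothness is replaced by monotonicity along a cone of directions, which allows Lipschitz interfaces, dense sets of jumps and Cantor-type profiles. Under a non-trapping condition the estimates are global in time. In this class of media the $L^q(\mathbb R^{1+3})$ estimate holds, with arbitrarily small loss of derivatives, precisely for $q\ge5$. The proof rests on an interaction Morawetz estimate for the Helmholtz equation.

## 1. Introduction

We study the Maxwell equations
$$D_t=\nabla\times H,\quad B_t=-\nabla\times E,\quad \nabla\cdot D=\nabla\cdot B=0,\qquad D=\epsilon E,\quad B=\mu H\tag{1.1}$$
on $\mathbb R\times\mathbb R^3$. Here $\epsilon(x)$ and $\mu(x)$ are measurable scalar functions lying between two positive constants. Let $\mathcal H$ be the space of fields $u=(E,H)\in L^2$ with $\nabla\cdot\epsilon E=\nabla\cdot\mu H=0$, endowed with the energy norm. The operator
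$$Mu=(i\epsilon^{-1}\nabla\times H,\,-i\mu^{-1}\nabla\times E)$$
is self-adjoint and injective on $\mathcal H$, and the solution of (1.1) with data $u_0$ is $e^{-itM}u_0$. We write $\|\cdot\|$ for the $L^2$ norm and $\langle x\rangle=(1+|x|^2)^{1/2}$.

For constant coefficients one has the Strichartz estimates
$$\||\nabla|^{-\gamma}(D,B)\|_{L^pL^q}\lesssim\|u_0\|,\qquad \gamma=\tfrac32-\tfrac3q-\tfrac1p,\tag{1.2}$$
for all *wave admissible* pairs, that is, $\frac1p+\frac1q\le\frac12$ and $q<\infty$. D'Ancona and Schnaubelt [7] extended these estimates, globally in time, to $C^2$ coefficients satisfying decay assumptions and a one-sided non-trapping condition. Local-in-time results for the Maxwell system can be found in [8, 16, 17].

These results rely on regularity of the coefficients. For wave equations with $C^s$ coefficients, Tataru [21] obtained estimates with a loss which is sharp [20] and which leaves no gain over Sobolev's inequality as $s\to0$. Lipschitz coefficients are treated further in [12] and, under structural assumptions, in [9]. For Schrödinger equations in one dimension, bounded variation suffices [3].

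Optical media, however, are typically discontinuous, and often have edges and corners. For monotone discontinuous media, Morawetz identities are known to give weighted $L^2$ bounds [4, 13]. We are not aware of published Strichartz estimates for such media. We show that monotonicity alone produces them.

**Theorem 1.1.** *Consider the following assumptions, where $\beta>0$.*

1. *$\partial_r\epsilon\ge-k(|x|)\epsilon$ and $\partial_r\mu\ge-k(|x|)\mu$ on $\mathbb R^3\setminus\{0\}$, for a bounded nonincreasing $k\ge0$ with $\int_0^\infty k<1$.*
2. *$\nabla\epsilon$ is a measure, and there is a compactly supported Lipschitz vector field $X$ with*
$$|\nabla\epsilon|\le X\cdot\nabla\epsilon+C\langle x\rangle^{-1-\beta},\qquad|\nabla\mu|\le C\langle x\rangle^{-1-\beta}.$$

*Let $5\le p\le\infty$, $2\le q<\infty$, $\frac3p+\frac2q\le1$ and $\delta>0$, and define $\gamma$ as in (1.2). If (2) holds, then*
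$$\||\nabla|^{-\gamma}(D,B)\|_{L^p(I;L^q)}\lesssim\|\langle M\rangle^\delta u_0\|\tag{1.3}$$
*for $I=[0,1]$. If (1) and (2) hold, then (1.3) is true for $I=\mathbb R$. If $X=0$, one can take $\delta=0$.*

The restriction $\frac3p+\frac2q\le1$ cannot be relaxed.

**Theorem 1.2.** *There is a permittivity $\epsilon$ which satisfies (1) and (2) with $\mu=1$ and has the following property. If (1.3) holds on $I=[0,1]$ for a wave admissible pair and some $\delta\in[0,1]$, then $\frac3p+\frac2q\le1+3\delta$.*

Let us comment on the hypotheses. Condition (1) excludes trapping and is of the same type as the one in [7]. Condition (2) takes the place of $C^2$ regularity. It is also one-sided, since for $\epsilon$ it says that $(X+e)\cdot\nabla\epsilon\ge-C\langle x\rangle^{-1-\beta}$ for all unit vectors $e$. Here are two examples with $\mu=1$.

- Let $\epsilon$ be constant for large $|x|$ and nondecreasing along every ray issuing from a point of a fixed ball $|y|\le c$. Then $c|\nabla\epsilon|\le x\cdot\nabla\epsilon$, so (1) and (2) hold. For instance, $\epsilon$ may be an arbitrary nondecreasing, eventually constant function of the gauge of a convex body.
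- Let $\epsilon$ take one constant value in a bounded Lipschitz domain and another one outside, as for a glass prism in air. Then (2) holds, with $X$ transversal to the interface.

The condition $\frac3p+\frac2q\le1$ is the one obtained in [1] for smooth domains with boundary; see also [19]. A divergence free current can be added by Duhamel's formula, and the roles of $\epsilon$ and $\mu$ can be interchanged. We do not treat $p<5$, and we do not know whether $\delta=0$ is allowed when $X\ne0$.

The proof uses no parametrix. In Section 2 we bound the $L^5$ norm of a solution of the Helmholtz equation by the total force which the medium exerts on it. We combine the Morrey bound of Perthame and Vega [14] with a stationary version of the interaction Morawetz estimates of [5, 6, 15]. The principle that a positive tensor with integrable divergence gains integrability is due to Serre [18]. The interaction functional loses its sign for two waves travelling where the refractive index is different, and we restore it by integrating over the weights $e^{-s\epsilon\mu}$.

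In Section 3 we estimate the force. A Rellich identity, in the spirit of [11], controls $E$ on the set where $\epsilon$ varies. We extend this bound to $B$ on a layer around that set, by means of a convexity inequality for traces of derivatives. Sections 4 and 5 contain the resulting resolvent and smoothing estimates. In Section 6 we pass to space-time estimates as in [2] and prove both theorems.

## 2. The Helmholtz equation

Let $a$ be Lipschitz with $0<a_0\le a\le a_1$, and let $v\in H^2(\mathbb R^3)$ solve $\Delta v+av=h$. We set
$$\mathcal F=\int|\nabla a|(|v|^2+|\nabla v|^2)+\int|h|(|v|+|\nabla v|).$$
All constants in this section depend only on $a_0$ and $a_1$.

**Proposition 2.1.** *We have $\|v\|_{L^5}^2\lesssim\mathcal F+\|h\|^2$.*

Define
$$\rho=|v|^2,\qquad G=\operatorname{Re}\nabla v\otimes\nabla\bar v\ge0,\qquad\ell=\tfrac12(a\rho-|\nabla v|^2),\qquad T=G+\ell I.$$
The equation yields
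$$\operatorname{div}T=\tfrac12\rho\nabla a+\operatorname{Re}(h\nabla\bar v),\qquad\ell=-\tfrac14\Delta\rho+\tfrac12\operatorname{Re}(\bar vh),\tag{2.1}$$
and we have $\operatorname{tr}T=a\rho+\ell=\frac12(a\rho+|\nabla v|^2)+2\ell$.

Fix a Schwartz function $\chi\ge0$ with $\chi(0)>0$ and $\widehat\chi$ supported in $|\xi|^2\le2a_0$. For $s\ge0$ put
$$\varphi^s=\chi*(e^{-sa}\varphi),\qquad\sigma^s=(a\rho)^s,\qquad\mathcal F_s=(1+s)e^{-a_0s}\mathcal F.$$
We apply (2.1) and the identity $g\Delta\rho=\Delta(g\rho)-\operatorname{div}(\rho\nabla g)-\nabla g\cdot\nabla\rho$ with $g=e^{-sa}$. This gives
$$\operatorname{div}T^s=F,\qquad\ell^s=-\tfrac14\Delta\rho^s+R,\qquad\|F\|_{L^1}+\|R\|_{L^1\cap L^\infty}\lesssim\mathcal F_s.\tag{2.2}$$
For a bounded vector field $Z$ with $|\nabla Z|\lesssim|z|^{-1}$, integration by parts then shows
$$\Big|\int T^s(x-z):\nabla Z(z)\,dz\Big|\lesssim\mathcal F_s\|Z\|_{L^\infty}.\tag{2.3}$$
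We write $n=z/|z|$, $P=I-n\otimes n$ and $\operatorname{tr}_\perp A=\operatorname{tr}(PA)$.

### 2.1. Morawetz estimate

**Lemma 2.2.** *For all $x$ and $t>0$,*
$$\frac1t\int_{|z|<t}\sigma^s(x-z)\,dz+\int\frac{\operatorname{tr}_\perp G^s(x-z)}{|z|}\,dz\lesssim\mathcal F_s.\tag{2.4}$$
*Moreover, every Fourier multiplier which is smooth away from $0$ and homogeneous of degree $>-2$ maps $\rho^s$ and $\sigma^s$ into $L^\infty$, with a bound $C\mathcal F_s$.*

*Proof.* Take $Z=z/\max(|z|,t)$ in (2.3). For $|z|<t$ the integrand is $t^{-1}\operatorname{tr}T^s\ge t^{-1}(\frac12\sigma^s+2\ell^s)$. For $|z|>t$ it is $|z|^{-1}(\operatorname{tr}_\perp G^s+2\ell^s)$. Since $1/\max(|z|,t)$ is superharmonic, (2.2) gives
$$\int\frac{\ell^s(x-z)}{\max(|z|,t)}\,dz\ge-C\mathcal F_s.$$
This bounds the first term in (2.4), and letting $t\to0$ bounds the second.

Since $0\le\rho^s\lesssim\sigma^s$, it follows that the parts of $\rho^s$ and $\sigma^s$ with frequencies $\lesssim\kappa$ are $O(\kappa^2\mathcal F_s)$ in $L^\infty$. Only frequencies $\lesssim1$ occur, so a dyadic summation proves the last claim. ∎

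### 2.2. Interaction estimate

**Lemma 2.3.** *We have $\||\nabla|^{1/2}\rho^0\|\lesssim\mathcal F$.*

*Proof.* For symmetric matrices let $Q(A,A')=\operatorname{tr}_\perp A\operatorname{tr}_\perp A'-\operatorname{tr}(PAPA')$. This is nonnegative if $A,A'\ge0$. With $z=x-y$, we consider
$$\mathcal I=\iint|z|^{-2}Q(T^s(x),T^s(y))\,dx\,dy,\qquad\Psi=\frac z{|z|^2}*\ell^s.$$
Convolution with $\Delta(z/|z|^2)$ is a multiplier of degree $0$. Hence (2.2) and Lemma 2.2 give $\|\Psi\|_{L^\infty}\lesssim\mathcal F_s$.

1\) We first show $|\mathcal I|\lesssim\mathcal F_s^2$. For $\Phi_A(z)=|z|^{-2}(z\operatorname{tr}A-Az)$ one computes
$$|z|^2A:\nabla\Phi_{A'}=(\operatorname{tr}A-2n\cdot An)\operatorname{tr}A'-A:A'+2An\cdot A'n.$$
The symmetrization of the right side in $A,A'$ equals $Q(A,A')$. Since $\nabla\Phi_A$ is even in $z$, we obtain $\mathcal I=-\int F\cdot\Phi$ with
$$\Phi(x)=\int\Phi_{T^s(x-z)}(z)\,dz=\int|z|^{-1}\big(n\operatorname{tr}_\perp T^s-PT^sn\big)\,dz.$$
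For $Z=n_jn$ we have $T^s:\nabla Z=|z|^{-1}(n\operatorname{tr}_\perp T^s+PT^sn)_j$. So (2.3) yields
$$\Phi=2\int|z|^{-1}n\operatorname{tr}_\perp G^s\,dz+4\Psi+O(\mathcal F_s).$$
By (2.4) this is $O(\mathcal F_s)$, and the claim follows from (2.2).

2\) Next we bound $\mathcal I$ from below. If $T=G+\ell I$ and $T'=G'+\ell'I$, then
$$Q(T,T')=Q(G,G')+\ell'\operatorname{tr}_\perp T+\ell\operatorname{tr}_\perp T'-2\ell\ell'.$$
We drop the first term, which is nonnegative, and use
$$2|z|^{-2}\operatorname{tr}_\perp T=|z|^{-2}\operatorname{tr}T+T:\nabla(z/|z|^2).$$
Let $\mathcal J=2\pi^2|\nabla|^{-1}$ denote convolution with $|z|^{-2}$. Since $\operatorname{tr}T^s=\sigma^s+\ell^s$, we find
$$\mathcal I\ge\langle\mathcal J(\sigma^s-\ell^s),\ell^s\rangle-\int F\cdot\Psi.$$
Now insert $\ell^s=-\frac14\Delta\rho^s+R$. The functions $\mathcal J\sigma^s$, $\mathcal J\Delta\rho^s$ and $\mathcal JR$ are $O(\mathcal F_s)$ in $L^\infty$, so all terms containing $R$ are $O(\mathcal F_s^2)$. Together with step 1) and the support of $\widehat\chi$, this gives
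$$\langle|\nabla|\sigma^s,\rho^s\rangle\le\tfrac14\||\nabla|^{3/2}\rho^s\|^2+C\mathcal F_s^2\le\tfrac{a_0}2\||\nabla|^{1/2}\rho^s\|^2+C\mathcal F_s^2.$$

3\) Observe that $\partial_s\rho^s=-\sigma^s$. Thus $y(s)=\||\nabla|^{1/2}\rho^s\|^2$ satisfies $-y'\le a_0y+C\mathcal F_s^2$, or
$$-(e^{a_0s}y)'\lesssim(1+s)^2e^{-a_0s}\mathcal F^2.$$
Since $y(s)\lesssim e^{-2a_0s}\|v\|^4$, integration over $(0,\infty)$ yields $y(0)\lesssim\mathcal F^2$. ∎

*Proof of Proposition 2.1.* We argue as for the refined Sobolev inequality in [10]. By the proof of Lemma 2.2, the part of $\rho^0$ with frequencies $\lesssim(t/\mathcal F)^{1/2}$ is at most $t/2$ if the implicit constant is small. Chebyshev's inequality and Lemma 2.3 thus give
$$\int(\rho^0)^{5/2}\lesssim\int_0^\infty t^{-1/2}\int_{|\xi|^2\gtrsim t/\mathcal F}|\widehat{\rho^0}|^2\,d\xi\,dt\lesssim\mathcal F^{1/2}\||\nabla|^{1/2}\rho^0\|^2\lesssim\mathcal F^{5/2}.$$
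Choose $c>0$ such that $\chi\gtrsim1$ on the ball $\mathbb B(0,2c)$. Interior elliptic regularity shows
$$\|v\|_{L^5(\mathbb B(x,c))}\lesssim\rho^0(x)^{1/2}+\|h\|_{L^2(\mathbb B(x,2c))}.$$
We take fifth powers and integrate in $x$. ∎

## 3. Trace estimates

In this section we assume (2), and in addition that $\epsilon$ is smooth with bounded derivatives. The constants depend only on $X$, $C$, $\beta$ and the upper and lower bounds of $\epsilon,\mu$.

Let $u\in\mathcal D(M)$, $\lambda\in\mathbb R$ and $f=(f_1,f_2)=(M-\lambda)u$. Then $u\in H^1$ and
$$\nabla\times H=-i\epsilon(\lambda E+f_1),\qquad\nabla\times E=i\mu(\lambda H+f_2).\tag{3.1}$$
Let $\mathcal E=\frac12(\epsilon|E|^2+\mu|H|^2)$ and $\Sigma=\mathcal EI-\operatorname{Re}(\epsilon E\otimes\bar E+\mu H\otimes\bar H)$. The divergence conditions give
$$\operatorname{div}\Sigma=\tfrac12|E|^2\nabla\epsilon+\tfrac12|H|^2\nabla\mu+\operatorname{Re}\big(\epsilon\bar E\times(\nabla\times E)+\mu\bar H\times(\nabla\times H)\big).$$
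When we insert (3.1), the terms containing $\lambda$ cancel, so that
$$\operatorname{div}\Sigma=\tfrac12|E|^2\nabla\epsilon+\tfrac12|H|^2\nabla\mu+O(|u||f|).\tag{3.2}$$

For the rest of the section let $\lambda=L>0$. We dilate space by the factor $L$, so that (3.1) holds with $\lambda=1$, and keep the names of all functions. Put $\Lambda=L^{-1}\langle x/L\rangle^{-1-\beta}$ if $L\ge1$; if $L<1$, add $\langle x\rangle^{-1-\beta}$ to this expression. Then (2) gives
$$|\nabla\epsilon|\le X\cdot\nabla\epsilon+C\Lambda,\qquad|\nabla\mu|+|\nabla X|\lesssim\Lambda\lesssim|x|^{-1},\qquad|X|\lesssim\min(1,L\Lambda).\tag{3.3}$$
We use the notation
$$a=\epsilon\mu,\qquad\omega=|\nabla\epsilon|+\Lambda,\qquad\Theta=\|u\|\|f\|+\|f\|^2+\sup_{R\ge L}\frac1R\int_{|x|\le R}|u|^2.$$
Further, $\|\cdot\|_\omega$ is the norm of $L^2(\omega\,dx)$, and $\varphi_r(x)$ is the average of $\varphi$ over $\mathbb B(x,r)$.

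**Lemma 3.1.** *The following estimates hold.*

(a) *$\int\Lambda|u|^2+\|E\|_\omega^2\lesssim\Theta$.*

(b) *$\int_{\mathbb B(x,t)}\omega\lesssim t^2$ for all $x$ and $t$.*

(c) *$\omega_r\le C(r)(1+L)\Lambda$. The factor $1+L$ can be omitted if $X=0$.*

(d) *There is a constant $K\ge2$ such that, for small fixed $r_0$, the oscillation of $a$ on $\mathbb B(x,r)$ is $\lesssim r\,\omega_{Kr}(x)$. This holds for all $r\le r_0$ if $L\ge1$, and for $r=r_0$ if $L<1$.*

*Proof.* A dyadic decomposition gives $\int\Lambda|u|^2\lesssim\Theta$. Testing (3.2) with $X$ yields $\int(X\cdot\nabla\epsilon)|E|^2\lesssim\Theta$, and (a) follows.

Testing the first inequality in (3.3) with a cutoff function, we get
$$\int_{\mathbb B(x,t)}\omega\lesssim\int_{\mathbb B(x,2t)}(t^{-1}|X|+\Lambda).$$
This implies (b) and (c).

For $L<1$, the oscillation in (d) is $\lesssim\langle x\rangle^{-1-\beta}$, which suffices. Let $L\ge1$. The factor $\mu$ is harmless, since $|\nabla\mu|\lesssim\Lambda$. Take $K=4\sup|X|+2$, and $r_0$ so small that $X$ varies by at most $\frac12$ on balls of radius $Kr_0$.

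For $y\in\mathbb B(x,r)$ and $y^\pm\in\mathbb B(x\pm4rX(x),r)$ we have $\pm(y^\pm-y)=4r(X(x)+e^\pm)$ with $|e^\pm|\le\frac12$. Since $(X+e)\cdot\nabla\epsilon\ge-C\Lambda$ for $|e|\le1$, integration along segments shows
$$\epsilon(y^-)-Cr\Lambda(x)\le\epsilon(y)\le\epsilon(y^+)+Cr\Lambda(x).$$
We average over $y^\pm$ and apply the $L^1$ Poincaré inequality on $\mathbb B(x,Kr)$. ∎

From (3.1) and $\nabla\cdot B=0$ we derive
$$\Delta B+aB=i\nabla a\times E-a\mu f_2+\nabla\times(iaf_1-\nabla\mu\times H).\tag{3.4}$$
Put $m=|E|+\omega^{-1}\Lambda|H|$ and $g=\omega m+|f|$. By (a), we have $\|m\|_\omega^2\lesssim\Theta$.

Let $\eta\ge0$ be smooth, radial and supported in the unit ball, with integral $1$, and let $\eta^r=r^{-3}\eta(\cdot/r)$. For $r$ as in (d) we define
$$v=\eta^r*B,\qquad\tilde a=\eta^r*a,\qquad N(t)=\int\omega\,(|B|^2)_t,\qquad\nu^2=N(2Kr).$$
Clearly $|\nabla^jv|\lesssim r^{-j}|B|_r$ and $|\nabla\tilde a|\lesssim\omega_r$.

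Convolving (3.4) with $\partial^\alpha\eta^r$ and using (d), we obtain
$$(\Delta+\tilde a)\partial^\alpha v=h_\alpha,\qquad|h_\alpha|\lesssim r^{-|\alpha|}\big(r^{-1}g_r+r\,\omega_{Kr}|B|_r\big).\tag{3.5}$$
The Cauchy–Schwarz inequality gives $\int g_r|B|_r\lesssim\Theta^{1/2}\nu+\Theta$. It also gives $\|g_r\|^2\lesssim r^{-1}\Theta$, since $\omega_r\lesssim r^{-1}$. Therefore
$$r^{|\alpha|}\int|h_\alpha||B|_r+\|h_0\|^2\lesssim r\nu^2+r^{-3}\Theta.\tag{3.6}$$

Let $\Gamma_j=|x|^{-j}\mathbf 1_{|x|\le r}$. As $\eta$ is radial, $B-v=\zeta*\Delta B$ for a kernel with $|\zeta|\lesssim\Gamma_1$ and $|\nabla\zeta|\lesssim\Gamma_2$. Thus (3.4) implies
$$|B-v|\lesssim\Gamma_1*(|B|+\omega m)+\Gamma_2*(\Lambda|H|+|f|).\tag{3.7}$$

**Proposition 3.2.** *For each $J\in\mathbb N$ there is an $r$ as in Lemma 3.1(d) with $r\gtrsim\langle L\rangle^{-1/J}$ and $N(2Kr)\lesssim r^{-5}\Theta$. The constants may depend on $J$. If $X=0$, one can take $r=r_0$.*

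*Proof.* If $L<1$ or $X=0$, this follows from (a) and (c) with $r=r_0$. So let $L\ge1$, in which case $\Lambda\lesssim1$. For $r\le r_0$ set
$$d^2=r^2\nu^2+r^{-4}\Theta,\qquad\tau_j=r^j\|\nabla^jv\|_\omega\lesssim\nu.$$

1\) We claim that
$$\|(B-v)(\cd+z)\|_\omega\lesssim d\qquad\text{for }|z|\le r.\tag{3.8}$$
By (b), for $j<2$ the function $\Gamma_j*\omega$ is $O(r^{2-j})$, and the same holds for translates of $\omega$. With $\varphi=\Lambda|H|+|f|$, the Cauchy–Schwarz inequality shows
$$(\Gamma_1*|B|)^2\lesssim r^4(|B|^2)_r,\qquad(\Gamma_1*\omega m)^2\lesssim r\,\Gamma_1*(\omega m^2),\qquad(\Gamma_2*\varphi)^2\lesssim r^{1/2}\,\Gamma_{3/2}*\varphi^2.$$
We have $\|\varphi\|^2\lesssim\Theta$. Integrating against the translate of $\omega$, we get the bound $r^4\nu^2+\Theta$. So (3.8) follows from (3.7).

2\) We show $\tau_0\lesssim d$. Testing (3.2) with $\epsilon X$ gives $\int X\cdot\Sigma\nabla\epsilon=O(\Theta)$. The terms containing $E$ are controlled by (a). Using (3.3), we are left with
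$$\|B\|_\omega^2\lesssim\Theta+\Big|\int\mu^{-1}(B\cdot\nabla\epsilon)(X\cdot\bar B)\Big|.$$
By (3.8), replacing $\bar B$ with $\bar v$ produces an error $O(d\|B\|_\omega)$.

Let $\psi=\mu^{-1}X\cdot\bar v$, so that $|\nabla\psi|\lesssim r^{-1}|B|_r$. Since $B=-i\nabla\times E-\mu f_2$ and $\nabla\cdot\mu f_2=0$,
$$\int(B\cdot\nabla\epsilon)\psi=\int\big(iE\times\nabla\epsilon+af_2\big)\cdot\nabla\psi=O\big(r^{-1}\Theta^{1/2}\nu+r^{-1}\Theta\big)=O(d^2).$$
Hence $\|B\|_\omega\lesssim d$, and (3.8) yields $\tau_0\lesssim d$.

3\) We now prove the convexity inequality
$$\tau_{j+1}^2\lesssim\tau_j\tau_{j+2}+d^2.\tag{3.9}$$
Let $w$ be a component of $\partial^\alpha v$ with $|\alpha|=j$. We test the first identity in (2.1), written for $w$ and $\tilde a$, with $\epsilon X$. This gives
$$\int\Big[\operatorname{Re}(\nabla\epsilon\cdot\nabla\bar w)(X\cdot\nabla w)-\tfrac12(X\cdot\nabla\epsilon)|\nabla w|^2\Big]=O\Big(\int\Lambda|\nabla w|^2+(\omega+\omega_r)|w|^2+|h_\alpha||\nabla w|\Big).$$
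On the other hand, with summation over repeated indices,
$$(X\cdot\nabla\epsilon)|\nabla w|^2-(\nabla\epsilon\cdot\nabla\bar w)(X\cdot\nabla w)=X_l\,\partial_k\bar w\,\big[\partial_k(w\,\partial_l\epsilon)-\partial_l(w\,\partial_k\epsilon)\big].$$
After integration by parts, the integral of this expression is $O(\int\omega|w|(|\nabla^2w|+|\nabla w|))$.

Adding its real part to the previous identity leaves $\frac12\int(X\cdot\nabla\epsilon)|\nabla w|^2$ on the left. We multiply by $r^{2j+2}$, sum over $w$, and use (3.3), (a) and (3.6). The result is
$$\tau_{j+1}^2\lesssim\tau_j\tau_{j+2}+r\tau_j\tau_{j+1}+r^2\nu^2+r^{-2}\Theta.$$
This implies (3.9), because $\tau_j,\tau_{j+1}\lesssim\nu$ gives $r\tau_j\tau_{j+1}\le Cr\nu\,\tau_{j+1}$, which can be absorbed.

4\) By (3.9), the sequence $\log(\tau_j+d)+Cj^2$ is convex for $0\le j\le2J$ if $C$ is large. Since $\tau_0\lesssim d$ and $\tau_{2J}\lesssim\nu$, we infer
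$$\tau_j^2\lesssim d(\nu+d)\lesssim r\nu^2+r^{-5}\Theta\qquad(j\le J).$$
For $|z|\le t\le r$, Taylor's formula gives
$$|v(x+z)|\lesssim\sum_{j<J}r^j|\nabla^jv(x)|+(t/r)^J|B|_{2r}(x).$$
Combining this with (3.8) and averaging over $z$, we arrive at
$$N(t)\le C_J\big(r+(t/r)^{2J}\big)N(2Kr)+C_Jr^{-5}\Theta.$$
We fix first a small $\theta\le\frac1{2K}$ and then a small $r_J$, and conclude that
$$N(\theta t)\le\theta^JN(t)+Ct^{-5}\Theta\qquad\text{for }t\le r_J.$$
By (a) and (c) we have $N(r_J)\lesssim L\Theta$. Iteration therefore yields
$$N(\theta^lr_J)\lesssim\big(\theta^{lJ}L+\theta^{-5l}\big)\Theta.$$
Take the least $l\ge0$ with $\theta^{lJ}L\le1$, and set $2Kr=\theta^lr_J$. ∎

## 4. The complete resolvent estimate

We return to the original variables and put $\|u\|_Y^2=\sup_{R\ge1}R^{-1}\int_{|x|\le R}|u|^2$ and $\mathcal A=|\nabla|^{-7/10}$. The permittivity is no longer assumed to be smooth.

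**Proposition 4.1.** *Assume (2) and let $\delta>0$, or $\delta=0$ if $X=0$. For real $\lambda\neq0$, $u\in\mathcal D(M)$ and $f=(M-\lambda)u$ we have*
$$\|\mathcal A(D,B)\|_{L^5}^2\lesssim|\lambda|^{-3/5}\langle\lambda\rangle^{\delta}\big(\|u\|\|f\|+|\lambda|^{-1}\|f\|^2+\|u\|_Y^2\big).\tag{4.1}$$

*Proof.* By complex conjugation we may assume $\lambda>0$.

1\) Let first $\epsilon$ be smooth. After the dilation of Section 3, the claim reads $\|\mathcal A(D,B)\|_{L^5}^2\lesssim\langle L\rangle^\delta\Theta$.

Take $r$ from Proposition 3.2. We apply Proposition 2.1 to the components of $v$, with coefficient $\tilde a$. By (3.5) and (3.6),
$$\|v\|_{L^5}^2\lesssim r^{-2}\nu^2+r^{-4}\Theta\lesssim r^{-7}\Theta\lesssim\langle L\rangle^\delta\Theta,\tag{4.2}$$
provided $J\ge7/\delta$ or $X=0$.

Let $\mathcal G_t>0$ be the kernel of $(1-\Delta)^{-t/2}$. Lemma 3.1(b) shows that $\mathcal G_{8/5}*\omega\lesssim1$. Schur's test then gives
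$$\|g\|_{H^{-4/5}}\lesssim\Theta^{1/2}.$$
By positivity of the kernel, the same bound holds for every function dominated by $g$.

Let $\|\cdot\|_*$ be the norm of $L^5+L^2$. Since $\Gamma_1\le\Gamma_2\lesssim\mathcal G_1$, inequality (3.7) implies
$$\|B\|_*\lesssim\|v\|_{L^5}+r^2\|B\|_*+\Theta^{1/2}.$$
The middle term can be absorbed if $r_0$ is small.

Next, (3.1) and the divergence conditions yield
$$(1-\Delta)D=\nabla\times(iH+\nabla\times D)-\epsilon f_1,\qquad(1-\Delta)B=\nabla\times(-iE+\nabla\times B)-\mu f_2,\tag{4.3}$$
where $|\nabla\times D|\lesssim|B|+g$ and $|\nabla\times B|\lesssim|D|+g$. The first identity shows $\|D\|_*\lesssim\|B\|_*+\Theta^{1/2}$.

The operator $\mathcal A(1-\Delta)^{-1}\nabla$ is bounded on $L^5$ by Mikhlin's theorem, and it maps $H^{-4/5}$ into $H^{9/10}\subset L^5$. Also, $\mathcal A(1-\Delta)^{-1}$ maps $L^2$ into $\dot H^{9/10}\subset L^5$. Hence (4.3) gives
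$$\|\mathcal A(D,B)\|_{L^5}\lesssim\|v\|_{L^5}+\Theta^{1/2},$$
and the claim follows from (4.2).

2\) For general $\epsilon$, let $\epsilon_l=\eta^{1/l}*\epsilon$. An integration by parts shows that $\eta^{1/l}*(X\cdot\nabla\epsilon)-X\cdot\nabla\epsilon_l$ is uniformly bounded and supported in a fixed ball. Consequently
$$|\nabla\epsilon_l|\le\eta^{1/l}*|\nabla\epsilon|\le X\cdot\nabla\epsilon_l+C\langle x\rangle^{-1-\beta}\tag{4.4}$$
uniformly in $l$.

Let $M_l$ be the operator associated with $(\epsilon_l,\mu)$. Write $(M-i)u=(g_1,g_2)$ and define
$$u_l=(M_l-i)^{-1}(\epsilon g_1/\epsilon_l,\,g_2).$$
This field satisfies the divergence conditions for $(\epsilon_l,\mu)$. Regarding $M_l$ as a self-adjoint operator on all of $L^2$, we compute
$$(M_l-i)(u_l-u)=\big(i(1-\epsilon/\epsilon_l)E,\,0\big)\to0\quad\text{in }L^2.$$
Thus $u_l\to u$ and $M_lu_l\to Mu$ in $L^2$. Estimate (4.1) passes to the limit by lower semicontinuity. ∎

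## 5. Smoothing estimate

The non-trapping condition removes the last term in (4.1). The following Morawetz argument is close to the one in [4].

**Proposition 5.1.** *Assume (1) and (2). Then $\|u\|_Y^2\lesssim\|u\|\|(M-\lambda)u\|$ for all $\lambda\in\mathbb R$ and $u\in\mathcal D(M)$.*

*Proof.* Fix $R>0$ and let $Z=x/\max(|x|,R)$. Then $\Sigma:\nabla Z=\mathcal E/R$ for $|x|<R$. For $|x|>R$ we have
$$\Sigma:\nabla Z=|x|^{-3}\big(\epsilon|x\cdot E|^2+\mu|x\cdot H|^2\big)\ge0.$$
We test (3.2) with $Z$, for the approximations $u_l=(E_l,H_l)$ constructed above. Assumption (1) gives $Z\cdot\nabla\mu\ge-k\mu$ and
$$Z\cdot\nabla\epsilon_l\ge-\eta^{1/l}*(k\epsilon)-(lR)^{-1}\eta^{1/l}*|\nabla\epsilon|.$$
By (4.4), and (3.2) tested with $X$, the integrals $\int(\eta^{1/l}*|\nabla\epsilon|)|E_l|^2$ are bounded in $l$. Letting $l\to\infty$, we obtain
$$\frac1R\int_{|x|\le R}\mathcal E\le\int k\,\mathcal E+C\|u\|\|(M-\lambda)u\|.$$
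Hence the supremum $S$ of the left side over $R>0$ is finite. Since $k$ is nonincreasing, $\int k\,\mathcal E\le S\int_0^\infty k$. This term can be absorbed. ∎

## 6. Strichartz estimates

We begin with the counterexample, which adapts the waveguides of Smith and Tataru [20] to the Maxwell system.

*Proof of Theorem 1.2.* Write $x=(x',x_3)$. For large $j$ let
$$\lambda_j=8^j,\qquad w_j=\lambda_j^{-2/3}(\log\lambda_j)^2,\qquad c_j=(2^{-j},0).$$
Take $\varphi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set
$$\epsilon=1-\kappa\sum_jw_j^{-1}|x'-c_j|^2\,\varphi(|x'-c_j|/w_j)\,\varphi(x_3/2).$$
The summands have disjoint supports, and $|\nabla\epsilon|\lesssim\kappa$. So (1) and (2) hold if $\kappa>0$ is small.

We fix $j$, drop it from the notation, and put $\Omega^2=\kappa/w$. In the tube $|x'-c|\le w$, $|x_3|\le2$, the functions
$$e_\tau=\exp\Big(i\sqrt{\tau^2-2\tau\Omega}\;x_3-i\tau t-\tfrac12\tau\Omega|x'-c|^2\Big)$$
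solve $\epsilon\,\partial_t^2e_\tau=\Delta e_\tau$.

Let $V=\lambda^{-1}\int\psi(\tau/\lambda)e_\tau\,d\tau$ for a nonzero function $0\le\psi\in C_c^\infty(1,2)$. We multiply $V$ by a smooth cutoff which is supported in the tube and equals $1$ for $|x'-c|\le w/2$, $|x_3|\le3/2$. Put $b=(\lambda\Omega)^{-1/2}$. Since $\Omega^2/\lambda\to0$ and $w^2/b^2\approx(\log\lambda)^3$, for $t\in[0,1]$ we have
$$|\partial^\alpha V|\lesssim\lambda^{|\alpha|}\langle\lambda(x_3-t)\rangle^{-N}e^{-|x'-c|^2/(4b^2)},\qquad\epsilon V_{tt}-\Delta V=O(\lambda^{-\infty}),$$
the second relation holding with all derivatives. Thus $V$ is concentrated on a set of volume $\varrho=b^2/\lambda=\lambda^{-7/3+o(1)}$.

With $\mathbf e=(1,0,0)$, define the divergence free fields
$$B=\lambda^{-2}\nabla\times(V_t\mathbf e),\qquad D=\lambda^{-2}\nabla\times\nabla\times(V\mathbf e).$$
They satisfy $D_t=\nabla\times B$ and
$$B_t+\nabla\times(D/\epsilon)=F,\qquad F=\lambda^{-2}\nabla(1/\epsilon)\times\nabla\partial_1V+O(\lambda^{-\infty}).$$
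The fields $(D/\epsilon,B)$ and $(0,F)$ have norm $O(\varrho^{1/2})$ in $\mathcal H$ and $O(\lambda\varrho^{1/2})$ in $\mathcal D(M)$. So (1.3) and Duhamel's formula give
$$\||\nabla|^{-\gamma}B\|_{L^p([0,1];L^q)}\lesssim\lambda^\delta\varrho^{1/2}.$$
On the other hand, $\|B(t)\|^2\gtrsim\varrho$ and $\||\nabla|^\gamma B(t)\|_{L^{q'}}\lesssim\lambda^\gamma\varrho^{1/q'}$. By duality, $\||\nabla|^{-\gamma}B(t)\|_{L^q}\gtrsim\lambda^{-\gamma}\varrho^{1/q}$.

Letting $j\to\infty$, we find $\frac73(\frac12-\frac1q)\le\gamma+\delta$. This is the asserted inequality. ∎

*Proof of Theorem 1.1.* 1) Let $p=q=5$, so that $\gamma=\frac7{10}$. Take a Schwartz function $\phi$ with $|\phi|\ge1$ on $[-1,1]$ and $\widehat\phi$ supported in $[-1,1]$. Let $0<h\le1$, where $h=1$ if (1) is not assumed.

Suppose first that $u_0$ has spectral support in $|\lambda|\ge2h$. Let $U(\tau)$ be the Fourier transform in time of $\phi(ht)e^{-itM}u_0$. With the appropriate sign convention, $U(\tau)=h^{-1}\widehat\phi((\tau-M)/h)u_0$. Hence $U(\tau)=0$ for $|\tau|<h$, and
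$$\|(M-\tau)U(\tau)\|\le h\|U(\tau)\|.$$
Moreover, $\|U(\tau)\|_Y^2\lesssim h\|U(\tau)\|^2$. This is trivial for $h=1$, and otherwise it follows from Proposition 5.1.

Write $U=(U_1,U_2)$. Proposition 4.1 yields
$$|\tau|^{3/5}\|\mathcal A(\epsilon U_1,\mu U_2)\|_{L^5}^2\lesssim h\langle\tau\rangle^{2\delta}\|U(\tau)\|^2.$$
We apply the embedding $\dot H^{3/10}(\mathbb R)\subset L^5(\mathbb R)$ in time for each $x$. Minkowski's inequality and the spectral theorem then give
$$\|\phi(ht)\mathcal A(D,B)\|_{L^5(\mathbb R^{1+3})}^2\lesssim h\int\langle\tau\rangle^{2\delta}\|U(\tau)\|^2\,d\tau\lesssim\|\langle M\rangle^\delta u_0\|^2.$$

If (1) holds, we let $h\to0$. This proves (1.3) on $\mathbb R$, because data with spectral support away from $0$ are dense.

For the local estimate, it remains to treat data with spectral support in $[-2,2]$. For these, (4.1) with $\lambda=2$ gives $\|\mathcal A(D,B)(t)\|_{L^5}\lesssim\|u_0\|$ at each time.

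2\) We interpolate this result with the energy estimate $\|(D,B)\|_{L^\infty L^2}\lesssim\|u_0\|$, applying Stein's theorem to the operator $e^{-itM}\langle M\rangle^{-\delta}$. This yields (1.3) for $p\ge5$ and $\frac3p+\frac2q=1$. Larger values of $q$ follow from Sobolev's embedding in $x$. ∎
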